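# Lattice realization of multi-radial SLE with spiral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-radial SLE with spiral solves Dubédat's commutation relation, but no lattice model was known to converge to it. We prove that it is a scaling limit of the critical Ising model ($\kappa=3$) and of critical site percolation ($\kappa=6$). We condition an even number $p$ of interfaces to reach a small disc, which may have the size of the mesh, and weight them by $\exp(\mu W/\kappa)$, where $W$ is their total winding. For every $\mu\in\mathbb R$ they converge to $p$-radial $\mathrm{SLE}_\kappa$ with spiraling rate $\mu$. Further interfaces may be paired according to any allowable link pattern. The normalized lattice partition functions converge as well, and we obtain the exact winding exponent. For $\kappa=3$ and an even number of marked points, this realizes on the lattice every element with nonzero Ward parameter in Huang and Wu's basis of radial BPZ solutions.

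## 1 Introduction

Schramm–Loewner evolution (SLE) [Sch00] was invented to describe scaling limits of lattice interfaces. It does so for critical percolation [Smi01, CN06] and for the critical Ising model [CDHKS14]. When the boundary conditions create several interfaces, the limiting curves commute in the sense of Dubédat [Dub07], and their law is encoded by a positive solution of the Belavin–Polyakov–Zamolodchikov (BPZ) equations. In the chordal setting these solutions have a lattice meaning: at $\kappa=3$, each pure partition function describes Ising interfaces conditioned on a link pattern [Izy17, BPW21, PW23].

The radial setting has one more parameter. Multi-radial SLE [HL21] admits a deformation in which the curves spiral at a constant rate [KWW24, HPW25]. Huang and Wu [HW26] determined the solution spaces of the radial BPZ system; see [CHW26] for the chordal counterpart. For $\kappa\le4$ they built a basis of positive solutions, in which every element with nonzero Ward parameter describes spiraling arms together with chordal curves. They realized multi-radial $\mathrm{SLE}_4$ with spiral by level lines of the continuum Gaussian free field. They left open whether any discrete model converges to multi-radial SLE with spiral [HW26, Section 1.3].

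We show that the Ising model and percolation both do. Theorem 1.1 gives the convergence of the curves, and Theorem 1.2 that of the partition functions.

### 1.1 Scaling limit of winding interfaces

Let $\Omega\ni0$ be a bounded Jordan domain with distinct boundary points $x_1,\dots,x_n$ in counterclockwise order, $n$ even. Let $\Omega_\delta$ be bounded by simple lattice circuits of mesh $\delta$ that converge uniformly to $\partial\Omega$, with marked points $x_j^\delta\to x_j$. The boundary spins change sign exactly at the marked points. Let $\mathbb P_\delta$ be one of the following:

- the critical Ising model on $\delta\mathbb Z^2$, for which we set $\kappa=3$;
- critical site percolation on the triangular lattice, for which we set $\kappa=6$.

Denote by $\gamma_j^\delta$ the interface starting from $x_j^\delta$, and by $\mathbb P$ the known scaling limit of these curves (Section 2.1).

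Fix $\boldsymbol s\subset\{1,\dots,n\}$ of even size $p\ge2$. Fix a planar pairing $\alpha$ of the other indices, none of whose links separates two points of $\boldsymbol s$. Let $r_\delta\to0$, and let $\mathcal A_\delta$ be the following event:

- each $\gamma^\delta_j$ with $j\in\boldsymbol s$ reaches the lattice disc of radius $r_\delta$ around $0$. We stop it there and call it an *arm*;
- the other interfaces, called *chords*, avoid this disc and are paired according to $\alpha$.

Fix branches of $\arg x_j$ and continue them along the curves. Let $W_\delta$ be the sum of the arguments of the endpoints of the arms. For $\mu\in\mathbb R$, set
$$X_\delta=\mathbf 1_{\mathcal A_\delta}\exp\Big(\frac{\mu}{\kappa}W_\delta\Big).$$

To describe the limit, write
$$\mathcal Z^{(\mu)}_{p\text{-rad}}(\boldsymbol\theta)=\prod_{i<j}|e^{i\theta_i}-e^{i\theta_j}|^{2/\kappa}\,e^{\frac\mu\kappa\sum_j\theta_j},\qquad \mathfrak x=\frac{4p^2-(\kappa-4)^2}{8\kappa}-\frac{\mu^2}{2\kappa}.$$
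The partition function of $\mathbb P$ is $\mathcal Z_*=1$ for percolation. For the Ising model it is the usual Pfaffian, which can be written as [PW23]
$$\mathcal Z_*(\boldsymbol\theta)=\Big(\sum_{\text{pairings}}\ \prod_{\{a,b\}}|e^{i\theta_a}-e^{i\theta_b}|^{-2}\Big)^{1/2}.$$

Let $U\ni0$ be simply connected, with marked prime ends $z_1,\dots,z_p$ and branches of $\arg z_j$. Let $\varphi_U$ map $U$ onto the unit disc $\mathbb U$, with $\varphi_U(0)=0$ and $\varphi_U'(0)=1/\mathrm{CR}(U)>0$. Put $\theta_j=\arg z_j+\lim_{z\to z_j}\operatorname{Im}\log(\varphi_U(z)/z)$, where the logarithm is real at $0$. Define
$$\mathcal M(U)=\mathrm{CR}(U)^{-\mathfrak x}\,\mathcal Z^{(\mu)}_{p\text{-rad}}(\boldsymbol\theta)/\mathcal Z_*(\boldsymbol\theta).$$

A *$p$-radial $\mathrm{SLE}^\mu_\kappa$* is a family of $p$ curves ending at $0$ with the following property. For every small $r$, the curves stopped at radius $r$ can be sampled one after another, each as a radial $\mathrm{SLE}_\kappa^\mu(2,\dots,2)$ in the remaining domain with force points at the other tips. For $\kappa\le4$ this is the process of [HPW25]. For $\kappa=6$ its existence follows from our proof.

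Finally, we define a measure $\mathsf M$. Under $\mathbb P$, let $\boldsymbol\eta$ be the curves starting from the indices outside $\boldsymbol s$, and let $\Omega_{\boldsymbol\eta}$ be the component of $\Omega\setminus\boldsymbol\eta$ containing $0$. Restrict to the event that $\boldsymbol\eta$ is paired by $\alpha$ and that every $x_j$, $j\in\boldsymbol s$, lies on $\partial\Omega_{\boldsymbol\eta}$. Weight by $\mathcal M(\Omega_{\boldsymbol\eta})$. Given $\boldsymbol\eta$, let the arms be a $p$-radial $\mathrm{SLE}_\kappa^\mu$ in $\Omega_{\boldsymbol\eta}$. We write $|\mathsf M|$ for the total mass.

**Theorem 1.1.** *For every even $p\ge2$ there is $r_*<\infty$ such that the following holds in both models. Let $\mu\in\mathbb R$, and let $r_\delta\to0$ with $r_\delta\ge r_*\delta$. Then the law of the arms and chords under $X_\delta\mathbb P_\delta/\mathbb E_\delta[X_\delta]$ converges weakly to $\mathsf M/|\mathsf M|$, in the uniform metric on unparametrized curves.*

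*In particular, when $p=n$ the arms converge to $n$-radial $\mathrm{SLE}_\kappa^\mu$. For $\kappa=3$ and general $(\boldsymbol s,\alpha)$, the limit is the multiple SLE with the partition function $\mathcal Z^{(p;\mu)}_{\boldsymbol s;\alpha}$ of [HW26, Section 3.2].*

Thus, for $\kappa=3$ and even $n$, we obtain $2^n-\binom{n}{n/2}$ of the $2^n$ basis elements of [HW26]. The remaining ones are absolutely continuous with respect to chordal multiple SLE. Odd $p$ is excluded by the parity of spin boundary conditions, and we do not treat it.

### 1.2 Partition functions and winding exponent

**Theorem 1.2.** *In the setting of Theorem 1.1, there are constants $c_\delta$, not depending on the polygon or on $(\boldsymbol s,\alpha)$ except through $p$, such that*
$$\mathbb E_\delta[X_\delta]/c_\delta\longrightarrow|\mathsf M|\in(0,\infty),\qquad c_\delta=r_\delta^{\,\mathfrak x+o(1)}.$$
*For $\kappa=3$ we have $|\mathsf M|=\mathrm{CR}(\Omega)^{-\mathfrak x}\mathcal Z^{(p;\mu)}_{\boldsymbol s;\alpha}(\boldsymbol\theta)/\mathcal Z_*(\boldsymbol\theta)$, where $\boldsymbol\theta$ are the angles of $x_1,\dots,x_n$ under $\varphi_\Omega$.*

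Comparing with $\mu=0$ and applying the Gärtner–Ellis theorem gives the following.

**Corollary 1.3.** *For every $t\in\mathbb R$, $\ \mathbb E_\delta[e^{tW_\delta}\mid\mathcal A_\delta]=r_\delta^{-\kappa t^2/2+o(1)}$. Given $\mathcal A_\delta$, the variable $W_\delta/\log(1/r_\delta)$ satisfies a large deviation principle with speed $\log(1/r_\delta)$ and rate $w^2/(2\kappa)$.*

This is the Gaussian winding law predicted in [DS88, DB02, WW03].

The closest earlier results concern $\mu=0$.

- Feng, Wu and Yang [FWY23] obtained multi-radial $\mathrm{SLE}_3$ from Ising interfaces in an annulus, sending first the mesh and then the hole to zero.
- Yao [Yao15] studied scaling limits of multi-arm percolation, and computed the winding variance of two arms using two-sided radial $\mathrm{SLE}_6$.
- Berestycki, Lis, Liu and Peltola [BLLP25] treated branches of the uniform spanning tree and computed the characteristic function of their winding.

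For $\mu\ne0$ the relevant configurations are polynomially rare even given the arm event, so the couplings of arm events in [GPS13, DGLZ24] do not apply directly. We instead study a transfer operator from one scale to the next, which carries the winding weight. Up to an arbitrarily small error, it is comparable to an operator of rank one. This yields a Harnack inequality and a mixing theorem for every $\mu$. Mixing lets us replace the microscopic condition at the origin by the continuum martingale $\mathcal M$, and optional stopping then identifies the limit.

We borrow the exploration by faces from [GPS13], the separation of arms and its iteration from Kesten [Kes87], and the Gaussian tail for crossing numbers from Aizenman [Aiz97]. The contraction step is a version of Doeblin's argument.

**Outline.** Section 2 collects the inputs and the estimates on a single scale. Section 3 analyzes the transfer operators. Section 4 proves Theorems 1.1 and 1.2.

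## 2 Preliminaries on lattice interfaces and multiple SLE

Throughout, $t=\mu/\kappa$. We write $B(z,r)$ for discs, $B(r)=B(0,r)$, and $A(z;\rho,\rho')$ for annuli.

### 2.1 Known results

**Interfaces.** For the Ising model, add to each square its north-east diagonal, with no interaction along it. Both models then live on a triangulation, and interfaces are disjoint simple curves through the midpoints of edges with opposite spins. The diagonals only fix a rule at ambiguous faces, and the scaling limit does not depend on this rule [CDHKS14, Izy17].

The origin is a site. Let $S(r)$ be a simple lattice circuit surrounding $B(r)$ within distance $O(\delta)$ of its boundary, and let $D(r)$ be the closed region it bounds. Sites whose spins are prescribed or revealed are called *frozen*.

**(I1) Monotonicity.** Both models have the spatial Markov property and satisfy the FKG inequality for all boundary conditions. We use the following consequence. Let $U\subset U'$, and suppose that all sites of $U'\setminus U$ adjacent to $U$ are frozen to plus. Then the law on $U$ dominates the restriction to $U$ of the law on $U'$ with minus boundary conditions.

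**(I2) RSW.** For $\rho\ge C\delta$, the annulus $A(z;\rho,2\rho)$ contains a plus circuit with probability at least $c$, whatever the spins outside it. For the Ising model this follows from [DHN11] and the Edwards–Sokal coupling. By FKG, a tube of width $ar\ge C\delta$ in a disc of radius $r$ is followed by a plus path with probability at least $c(a)$, whatever the spins outside the tube.

**(I3) Mixing.** If no site of $B(z,2\rho)$ is frozen, then $\mathsf P[E\cap F]\asymp \mathsf P[E]\mathsf P[F]$ for $E$ depending on $B(z,\rho)$ and $F$ depending on the complement of $B(z,2\rho)$.

Here is the reason for the Ising model. The partition function $Z(\xi,\xi')$ of the annulus, with outer and inner spins $\xi$ and $\xi'$, is log-supermodular. Hence
$$1\le\frac{Z(\xi,\xi')Z(-,-)}{Z(\xi,-)Z(-,\xi')}\le\Big(\frac{Z(+,+)}{Z(+,-)}\Big)^2.$$
The ratio $Z(+,-)/Z(+,+)$ is the wired FK probability that the two boundaries are not connected. It is bounded below by [DHN11].

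**(I4) Convergence.** The curves $(\gamma_j^\delta)$ converge jointly in law, in the uniform metric, to a conformally invariant law $\mathbb P$. See [Izy17, BPW21, PW23, Kar19] for the Ising model and [Smi01, CN06, Kar19] for percolation. The limit has the following properties.

- Given some entire curves and stopped initial segments of others, the remaining parts lie in the components of the complement and have law $\mathbb P$ in each of them.
- Until two marked points collide as seen from $0$, the curve $\gamma_j$ is the radial Loewner chain driven by $\sqrt\kappa\,dB+\kappa\,\partial_j\log\mathcal Z_*\,du$.
- For $\kappa=3$, $\mathbb P=\sum_\beta(\mathcal Z_\beta/\mathcal Z_*)\mathsf P_\beta$. Here $\mathsf P_\beta$ is multi-chordal $\mathrm{SLE}_3$ with link pattern $\beta$, $\mathcal Z_\beta$ is its pure partition function, and $\mathcal Z_*=\sum_\beta\mathcal Z_\beta$.

### 2.2 Winding and separation on one scale

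**Lemma 2.1.** *Fix $a\in(0,1)$. Let $\Lambda$ be a disc of radius $r$ such that all frozen sites within distance $ar$ of $\Lambda$ have the same sign. Let $N$ be the maximal number of disjoint interface arcs in $\Lambda$ of diameter at least $ar$. Then $\mathsf P[N\ge u]\le Ce^{-cu^2}$, with constants depending only on $a$.*

*Proof.* Say the frozen sites are plus. Take $\delta\le\rho\le ar/10$ and $z$ within distance $\rho$ of $\Lambda$, and condition on the spins outside $A(z;\rho,2\rho)$. Explore the minus clusters of this annulus one at a time. Explored clusters are bounded by plus spins. By (I1) and (I2), each time a crossing cluster has been found, the conditional probability of another one is at most $1-c$. Each cluster borders at most two crossing arcs. So the number $N_z$ of disjoint crossing arcs has a uniform exponential tail. For $\rho$ of order $\delta$ it is bounded.

Let $z$ range over the $O(r^2/\rho^2)$ such points of $\rho\mathbb Z^2$. The annuli split into boundedly many disjoint families, so Hölder's inequality gives $\mathsf E[\exp(c\sum_zN_z)]\le\exp(Cr^2/\rho^2)$. Every arc counted by $N$ crosses at least $cr/\rho$ annuli. Hence
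$$\mathsf P[N\ge u]\le\exp(Cr^2/\rho^2-cur/\rho).$$
Take $r/\rho$ to be a small multiple of $u$. This is allowed for large $u$, because $N\le Cr/\delta$. ∎

**Lemma 2.2.** *(a) Let $r'<r$, and let a simple curve from infinity reach $S(r')$. Between its first visits to $S(r)$ and $S(r')$, its argument changes by at most $2\pi(N+2)$. Here $N$ is the maximal number of disjoint subarcs that start in $D(r)$ and have diameter $r'/4$.*

*(b) Fix $r$ with $\overline{B(2r)}\subset\Omega$. The change of argument along $\gamma_j^\delta$ up to its first visit to $S(r)$ has exponential moments of all orders, uniformly in $\delta$. The same holds in $D(2r)$ with $p$ equally spaced marked points, uniformly in $r$.*

*Proof.* (a) Join the first point on $S(r)$ to $S(r')$ by a path $I\subset D(r)$ that is radial up to $O(\delta)$. The lifts of $I$ and of the initial part of the curve cut the universal cover of $\mathbb C\setminus D(r')$ into strips. The rest of the curve can change strips only through lifts of $I$. Between visits to consecutive lifts it turns once around $D(r')$, which produces a subarc counted by $N$.

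(b) The maps $\varphi_{\Omega_\delta}^{-1}$ converge uniformly on $\overline{\mathbb U}$, so $\arg z-\arg\varphi_{\Omega_\delta}(z)$ is uniformly bounded. Each full turn of $\arg\varphi_{\Omega_\delta}$ crosses a fixed sector containing no marked point. This produces an arc of diameter at least $c$ at distance at least $c$ from the marked points. Cover that region by finitely many small discs, each seeing at most one boundary sign, and apply Lemma 2.1. ∎

**Lemma 2.3.** *Suppose that no site within distance $r/4$ of $S(r)$ is frozen, and fix one side of $S(r)$. Consider the endpoints on $S(r)$ of interface arcs of diameter at least $r/4$ that otherwise lie strictly on that side. If $\epsilon r\ge C\delta$, the probability that two such endpoints are within distance $\epsilon r$ is at most $C\epsilon^c$.*

*Proof.* By a finite covering, it suffices to consider endpoints in $B(w,r/20)$ for a fixed $w\in S(r)$. Let $H$ be the part of $B(w,r/10)$ on the given side. Each arc in question contains a crosscut of $H$ from $\partial H\setminus S(r)$ to its endpoint.

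For an edge $e$ on $\partial H\setminus S(r)$, explore the interface $\beta_e$ from $e$ until it leaves $H$. By Lemma 2.1, the expected number of $e$ for which $\beta_e$ ends on $S(r)\cap B(w,r/20)$ is bounded. So we may condition on a single such $\beta_e$, with endpoint $z$. It splits $H$ into two parts $H^\pm$, to which it shows spins $\pm$. A second crosscut in $H^+$ ending within $\epsilon r$ of $z$ carries a minus path in $H^+$ from $B(z,2\epsilon r)$ to distance $r/20$ from $z$.

Take $2\epsilon r\le\rho\le r/200$, and condition further on the spins outside $A(z;\rho,8\rho)$. Let $J$ be the disc of radius $\rho$ centered on the normal at $z$, at distance $4\rho$, on the side opposite to $H$. By (I3), freezing $J$ to plus changes the law of the spins in $H$ by a bounded factor.

Suppose $J$ is frozen. Consider the part of $A(z;3.5\rho,4.5\rho)$ lying in $H^+$ or between $H^+$ and $J$. Its boundary inside this annulus consists of plus spins. By (I1) and (I2), with probability at least $c$ it has no minus crossing. Hence, without freezing $J$, the minus path is blocked at this scale with conditional probability at least $c'$.

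There are order $\log(1/\epsilon)$ disjoint scales, and $H^-$ is treated in the same way. ∎

### 2.3 Multi-radial SLE with spiral

**Lemma 2.4.** *Consider $\mathbb P$ in a domain $U\supset\overline{B(r)}$ with $p$ marked points. Let $\mathcal R$ be the event that all $p$ curves visit $\overline{B(r)}$. Stop them there, and let $U_r$ be the remaining component of $0$, marked by the tips. Then $\mathbf 1_{\mathcal R}\mathcal M(U_r)/\mathcal M(U)$ has mean one. Under $\mathbb P$ weighted by it, the stopped curves are successive radial $\mathrm{SLE}_\kappa^\mu(2,\dots,2)$ processes.*

*Proof.* Grow the curves one after another. The functions $\mathcal Z^{(\mu)}_{p\text{-rad}}$ and $\mathcal Z_*$ solve the radial BPZ system [HW26, (1.1)] with parameters $\lambda=(\mu^2+1-p^2)/2$ and $\lambda_*=(6-\kappa)(\kappa-2)/8$. Since $\mathfrak x=(\lambda_*-\lambda)/\kappa$, Itô's formula shows that $\mathcal M$ of the remaining domain is a local martingale up to the first collision.

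Weighting by it gives the drift $\kappa\,\partial_j\log\mathcal Z^{(\mu)}_{p\text{-rad}}$, which is that of radial $\mathrm{SLE}^\mu_\kappa(2,\dots,2)$. For this process the gaps next to the driving point compare with Bessel processes of dimension $1+8/\kappa>2$, so there is no collision. The capacity at which $\overline{B(r)}$ is reached is bounded. Thus the local martingale keeps its mean on the event that the disc is reached before a collision.

The complementary event contributes nothing. At a collision, either two tips coincide on the circle, and $\mathcal M(U_r)=0$, or the growing curve hits or cuts off the starting point of a curve not yet grown. In the latter case $\mathcal R$ fails, by the Markov property in (I4). ∎

By the Markov property, these weighted laws are consistent as $r$ decreases.

Next, let $\mathcal U$ be the space of simply connected domains $U\supset\mathbb U$ with points $z_1,\dots,z_p\in\partial U\cap\partial\mathbb U$, approached radially. It is compact in the Carathéodory topology. Set
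$$\Phi(U)=\mathcal M(U)\,e^{-t\sum_j\arg z_j},$$
which does not depend on the branches.

**Lemma 2.5.** *The function $\Phi$ is bounded and continuous on $\mathcal U$. It is bounded below when the $z_j$ are $\epsilon$-separated. Replacing $U$ by the component of $U\cap B(R)$ containing $0$ changes $\Phi$ by an amount that tends to $0$ uniformly as $R\to\infty$.*

*Proof.* Beurling's estimate gives $1-|\varphi_U(uz_j)|\le C\sqrt{1-u}$. The Schwarz–Pick lemma on $\mathbb U$ then gives $|\varphi_U'(uz_j)|\le C/\sqrt{1-u}$. So the radial limits of $\log(\varphi_U(z)/z)$ are attained uniformly and are continuous on $\mathcal U$.

The ratio $\mathcal Z^{(0)}_{p\text{-rad}}/\mathcal Z_*$ is continuous on the torus and vanishes only when two angles coincide. Distinct points $z_j$ give distinct angles. The assertions now follow by compactness. ∎

## 3 Analysis of the transfer operators

Set $r_k=r_0L^{-k}$, with $L\in[16,17]$. Constants may depend on $p$ and $t$, and on $\epsilon$ when indicated, but never on $k$ or $\delta$. We use the supremum norm for functions, the total variation norm for measures, and the corresponding operator norm for kernels.

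### 3.1 States and transfer operators

A *state* $\omega$ at level $k$ consists of spins on $S(r_k)$ and a *diagram* on their sign changes. A diagram selects $p$ sign changes, called *sources*. It pairs the others by disjoint arcs outside $D(r_k)$ that separate no source from infinity. Arcs are taken up to homotopy, so there are finitely many states. Let $o_k$ be a state with exactly $p$ sign changes, equally spaced up to $O(\delta)$.

Under $\mathsf P_\omega$, the spins in $D(r_k)$ have the Gibbs law with the given boundary values. The arms start from the sources and follow the interfaces inside $D(r_k)$ and the diagram outside. They *survive to $r$* if each reaches $S(r)$ before running into another source.

If the arms survive to $r_{k+1}$, they define a state $\omega_{k+1}$, whose sources are their first points on $S(r_{k+1})$. The states form a killed Markov chain. We call step $k$ a *bottleneck* if exactly $p$ interface arcs cross from $S(r_k)$ to $S(r_{k+1})$.

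Let $\Delta'_k$ be the total change of argument of the arms up to their first visits to $S(r_k/2)$. Let $\Delta''_k$ be the further change up to $S(r_{k+1})$. Expectations involving these variables are always restricted to the event that the arms survive far enough.

The variable $\Delta_k'$ is not controlled uniformly in $\omega$, so we conjugate by the weight
$$V_k(\omega)=1+\mathsf E_\omega[e^{2t\Delta'_k}]^{1/2}.$$
The transfer operator is
$$T_k(\omega,\omega')=\frac{V_{k+1}(\omega')}{V_k(\omega)}\,\mathsf E_\omega\big[e^{t(\Delta_k'+\Delta_k'')};\ \omega_{k+1}=\omega'\big],\qquad T_{k,l}=T_k\cdots T_{l-1}.$$

By Lemmas 2.1 and 2.2(a), both $\Delta_k''$ and $\Delta'_{k+1}$ have all exponential moments under $\mathsf P_\omega$, uniformly in $\omega$. Jensen's inequality then gives $\mathsf E_\omega[V_{k+1}(\omega_{k+1})^4]\le C$. By Hölder's inequality with exponents $2,8,4,8$, every event $E$ satisfies
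$$\mathsf E_\omega\big[e^{t(\Delta_k'+\Delta_k'')}V_{k+1}(\omega_{k+1});E\big]\le C\,V_k(\omega)\,\mathsf P_\omega[E]^{1/8}.\tag{3.1}$$
In particular $\|T_k\|\le C$. Lemma 2.2(b) gives $V_k(o_k)\le C$.

### 3.2 Comparison with rank one

We perform two explorations in step $k$, revealing the spins adjacent to the explored arcs.

- The outer exploration $\mathcal O$ follows each interface from $S(r_k)$ inward until it returns or reaches $S(r_k/2)$.
- The inner exploration $\mathcal I$ reveals $S(r_{k+1})$ and follows each interface from it outward until it returns or reaches $S(2r_{k+1})$.

The points where $S(r_k/2)$ and $S(2r_{k+1})$ are reached are the *tips*. Call $\mathcal O$ *good* if its tips are $\epsilon r_k$-separated. Call $\mathcal I$ *good* if the same holds and the arcs ending at its tips wind by at most $1/\epsilon$. Call the step *good* if both are good and $|\Delta''_k|\le p(4\pi+1/\epsilon)$.

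Let $G_k^\epsilon$ be the part of $T_k$ coming from good steps. Let $B_k^\epsilon$ be the part coming from good bottlenecks, and $R_k$ the part coming from steps that are not bottlenecks.

**Proposition 3.1.** *There are $\epsilon_0=\epsilon_0(p)>0$, functions $0\le a_k^\epsilon\le1$ and measures $\nu_k^\epsilon$, both increasing as $\epsilon$ decreases, with the following properties. If $\epsilon\le\epsilon_0$ and $r_k\ge R(\epsilon)\delta$, then*
$$\|T_k-G_k^\epsilon\|\le\zeta(\epsilon),\qquad\text{where }\zeta(\epsilon)\to0\text{ as }\epsilon\to0,\tag{3.2}$$
$$C_\epsilon^{-1}\,a_k^\epsilon\otimes\nu_k^\epsilon\le B_k^\epsilon\le G_k^\epsilon\le C_\epsilon\,a_k^\epsilon\otimes\nu_k^\epsilon,\tag{3.3}$$
$$a_k^{\epsilon_0}(o_k)\ge c,\qquad \nu_{k-1}^{\epsilon_0}(a_k^{\epsilon_0})\ge c,\qquad\|\nu_k^\epsilon\|\le C_\epsilon.\tag{3.4}$$
*The threshold $R(\epsilon)$ does not depend on $t$.*

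*Proof.* By Lemmas 2.1–2.3, the probability that the step is not good tends to $0$ with $\epsilon$, uniformly in $\omega$. So (3.2) follows from (3.1).

Say that $\mathcal I$ is *compatible* with $\omega'$ if $\omega'$ results from $\mathcal I$ and some diagram on its tips. Define
$$a_k^\epsilon(\omega)=\frac{\mathsf E_\omega[e^{t\Delta_k'};\ \mathcal O\text{ good}]}{V_k(\omega)},\qquad \nu_k^\epsilon(\omega')=V_{k+1}(\omega')\,\mathsf P_{o_k}[\mathcal I\text{ good and compatible with }\omega'].$$
Survival to $r_k/2$ and $\Delta_k'$ are determined by $\omega$ and $\mathcal O$. By (I3), $\mathcal O$ and $\mathcal I$ are independent up to bounded factors, and the law of $\mathcal I$ is comparable to its law under $\mathsf P_{o_k}$. This gives the upper bound in (3.3).

*The lower bound in (3.3).* Condition on a good $\mathcal O$ for which the arms survive to $r_k/2$, and on a good $\mathcal I$ compatible with $\omega'$. We show that, with conditional probability at least $c_\epsilon$, the step is a good bottleneck and $\omega_{k+1}=\omega'$.

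The state $\omega$ and $\mathcal O$ induce a diagram on the outer tips, and $\omega'$ prescribes one on the inner tips. In the annulus $A$ between $S(r_k/2)$ and $S(2r_{k+1})$, draw the following curves, at mutual distance at least $c_\epsilon r_k$:

- the mirror images of the arcs of the outer diagram;
- the arcs of the inner diagram;
- $p$ curves from the outer sources to the inner sources, each winding by at most $4\pi$.

Consecutive sources have opposite orientations, so the last family can be chosen to match plus sides with plus sides.

Suppose that the interfaces from the tips realize this drawing up to homotopy. The mirror arcs then close the outer diagram into loops. Exactly $p$ arcs cross the step, the new state is $\omega'$, and $|\Delta_k''|\le p(4\pi+1/\epsilon)$. It remains to force the drawing.

Behind the boundary arc of $A$ between two consecutive tips lies a pocket, bounded by explored arcs and by pieces of $S(r_k)$ or $S(r_{k+1})$. All revealed spins along it have one sign. Flank each drawn curve by a thin tube on its plus side and another on its minus side. At a tip $z$, prolong the plus tube out of $A$ through the adjacent plus arc, and then around $z$, until it just re-enters $A$ beyond $z$. Prolong the minus tubes symmetrically.

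Truncate each tube to the component of its unrevealed sites that contains its middle. The prolonged parts then stay in the pockets of their own sign, so the truncated tubes are disjoint. The boundary of a truncated plus tube inside the full tube consists of plus spins. Apply (I1) with $U'$ the full tube, and then (I2). With probability at least $c_\epsilon$, whatever the spins outside it, the truncated tube contains a plus path joining the boundaries of its two pockets. The same holds for minus tubes.

There are at most $C/\epsilon$ tubes, so all these paths exist with probability at least $c_\epsilon$. Each interface from a tip is then trapped between its two flanking paths and realizes the drawing.

*Proof of (3.4).* Start from $o_{k-1}$. By (I1) and (I2), with probability at least $c_1(p)>0$, there are $p$ paths of alternating signs, in disjoint radial tubes, joining the boundary arcs to $D(r_{k+2})$. On this event the arms survive to $r_{k+2}$, and their changes of argument stay bounded by $2\pi$.

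Choose $\epsilon_0$ so that steps $k-1$ and $k$ are both good outside an event of probability $c_1/2$. Then $a^{\epsilon_0}_{k-1}(o_{k-1})\ge c$ and $(G^{\epsilon_0}_{k-1}a_k^{\epsilon_0})(o_{k-1})\ge c$. With (3.3), this gives the first two bounds. The third follows by evaluating the lower bound of (3.3) at $o_k$ and using $\|T_k\|\le C$. ∎

We now fix $r_*$ to be a large multiple of $R(\epsilon_0)$, and consider only levels with $r_k\ge r_*\delta$.

### 3.3 Harnack inequality and mixing

For nonnegative functions $u_k$ on the states at level $k$, put $g_k(u)=\nu^{\epsilon_0}_{k-1}(u_k)$. Call $u=(u_k)_{k\le K}$ *$A$-admissible* if
$$u_k=T_ku_{k+1}\quad(k<K),\qquad 0<\|u_K\|\le A\,g_K(u).$$

The basic example comes from a hole of radius $r\ge r_*\delta$. Choose $K$ with $r_{K+2}<r\le r_{K+1}$. Let $V_k(\omega)f^r_k(\omega)$ be the $\mathsf P_\omega$-expectation of $e^{t\Delta}$ on survival to $r$, where $\Delta$ is the total change of argument up to $S(r)$. The proof of (3.1) gives $\|f_K^r\|\le C$, and the proof of (3.4) gives $g_K(f^r)\ge c$. So $f^r$ is admissible with a uniform constant, and $g_K(f^r)\asymp1$.

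**Proposition 3.2.** *If $u$ is $A$-admissible, then for $k\le l\le K$, with constants depending on $A$,*
$$\|u_k\|\asymp g_k(u),\qquad g_k(u)\asymp\|T_{k,l}\|\,g_l(u).\tag{3.5}$$
*Moreover, for $k<K$, $\ g_k(u)\asymp g_{k+1}(u)\asymp u_k(o_k)$.*

*Proof.* Write $g_k=g_k(u)$. By (3.3), (3.4) and monotonicity in $\epsilon$,
$$g_k\ge c_\epsilon\,\nu_k^\epsilon(u_{k+1})\ge c_\epsilon\, g_{k+1},\qquad u_k\ge c_\epsilon\,a_k^\epsilon\,g_{k+1}.\tag{3.6}$$
In particular $g_k\ge c_0g_{k+1}$, where $c_0$ is the constant for $\epsilon_0$. Combining (3.6) with (3.2) and the upper bound in (3.3) gives
$$\|u_k\|\le C_\epsilon g_k+\zeta(\epsilon)\|u_{k+1}\|,\qquad g_{k+1}T_k1\le C_\epsilon u_k+\zeta(\epsilon)g_{k+1}.\tag{3.7}$$

Fix $\epsilon$ with $\zeta(\epsilon)\le c_0/2$. The first inequality in (3.7) gives
$$\|u_k\|/g_k\le C+\tfrac12\|u_{k+1}\|/g_{k+1}.$$
At the boundedly many levels where $r_k<R(\epsilon)\delta$, use instead $\|T_k\|\le C$ and $g_k\ge c_0g_{k+1}$. Hence $\|u_k\|\le Cg_k$. The reverse inequality holds because $\nu^{\epsilon_0}_{k-1}$ has bounded mass. It follows that $g_k\le C\|T_{k,l}\|g_l$.

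Next apply $T_{k,l}$ to the second inequality in (3.7) at level $l$. This gives
$$g_{l+1}\|T_{k,l+1}\|\le Cg_k+\tfrac12\,g_l\|T_{k,l}\|.$$
Treating the last levels as before, we get $g_l\|T_{k,l}\|\le Cg_k$. The last assertion follows from (3.4), (3.5) and (3.6). ∎

**Proposition 3.3.** *For all $A$ and $\xi>0$ there are $\ell$ and $R$ with the following property. If $u$ and $v$ are $A$-admissible up to levels at least $k+\ell$, and $r_{k+\ell}\ge R\delta$, then*
$$\Big\|\frac{u_k}{g_k(u)}-\frac{v_k}{g_k(v)}\Big\|\le\xi,\qquad \|R_k\cdots R_{k+\ell-1}u_{k+\ell}\|\le\xi\,g_k(u).\tag{3.8}$$

*Proof.* Put $\hat u_l=u_l/g_l(u)$ and $\hat T_l=(g_{l+1}(u)/g_l(u))T_l$. By Proposition 3.2, the functions $\hat u_l$ and all products of consecutive $\hat T_l$ are uniformly bounded. Proposition 3.1 remains valid for $\hat T_l$, with other constants.

Let $\pi_k$ be a signed measure of bounded norm with $\pi_k(\hat u_k)=0$, and set $\pi_{l+1}=\pi_l\hat T_l$. Then $\|\pi_l\|\le C$, and $d_l:=\pi_l^+(\hat u_l)=\pi_l^-(\hat u_l)$. By (3.2) and (3.3),
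$$d_l\le C_\epsilon\,\pi_l^\pm(a_l^\epsilon)\,\nu_l^\epsilon(\hat u_{l+1})+C\zeta(\epsilon).$$
By the lower bound in (3.3), both $\pi_l^+\hat T_l$ and $\pi_l^-\hat T_l$ dominate a common multiple of $\nu_l^\epsilon$, under which $\hat u_{l+1}$ has integral at least $C_\epsilon^{-2}(d_l-C\zeta(\epsilon))$. This common part cancels, so
$$d_{l+1}\le d_l-C_\epsilon^{-2}\big(d_l-C\zeta(\epsilon)\big).\tag{3.9}$$
Thus $d_l\le C\zeta(\epsilon)+C(1-C_\epsilon^{-2})^{l-k}$ for every $\epsilon$.

The second inequality in (3.7) gives $\|\pi_{l+1}\|\le C_{\epsilon'}d_l+C\zeta(\epsilon')$. Choose $\epsilon'$ small, then $\epsilon$ small, then $l-k$ and $R$ large. This makes $\|\pi_l\|$ as small as we wish.

Now take $\pi_k=\delta_\omega-\hat u_k(\omega)\nu_{k-1}^{\epsilon_0}$. Using (3.5) for both $u$ and $v$,
$$|v_k(\omega)-\hat u_k(\omega)g_k(v)|=\frac{g_k(u)}{g_l(u)}|\pi_l(v_l)|\le C\|\pi_l\|\,g_k(v).$$
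This is the first bound in (3.8).

For the second, evolve the positive measure $\delta_\omega$ by the normalized kernels $R_l$, and let $d_l$ be its integral of $\hat u_l$. Since $R_l\le T_l-B_l^\epsilon$, the same computation gives (3.9). ∎

## 4 Convergence of curves and partition functions

The proofs of Theorems 1.1 and 1.2 rest on two lemmas. Lemma 4.1 keeps the chords away from the origin and prevents the arms from backtracking. Lemma 4.2 identifies the limit outside a fixed disc.

Choose $r_0$ with $\overline{B(2r_0)}\subset\Omega$. For a given law of continuous curves, all but countably many radii $r$ have the property that the hitting time of $\overline{B(r)}$ is almost surely continuous at $r$. Choose $L$ and $r_0$ so that the radii $r_k$, $k\ge1$, have this property under $\mathbb P$, both in $\Omega$ and in the reference disc $B(r_0)$ with $p$ equally spaced marked points.

Write $f=f^{r_\delta}$. Let $\lambda(u)$ be $V_0(o_0)u_0(o_0)$ times the exponential of $t$ times the sum of the arguments of the reference marked points. Then $\lambda(f)$ is the expectation of $X_\delta$ in the reference disc. By Proposition 3.2, $\lambda(u)\asymp g_0(u)$ for admissible $u$. Define
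$$c_\delta=\lambda(f)/\mathcal M(B(r_0)).$$

### 4.1 Chords and backtracking

Let $H_k$ be the event that the chords are paired by $\alpha$ and avoid $D(r_k)$, and that the arms reach $S(r_k)$.

**Lemma 4.1.** *We have $\limsup_\delta\mathbb E_\delta[X_\delta]/c_\delta<\infty$ and*
$$\lim_{k\to\infty}\limsup_{\delta\to0}\ \mathbb E_\delta[X_\delta;H_k^c]/c_\delta=0.$$
*For fixed $k$, the same limit holds as $\ell\to\infty$ with $H_k^c$ replaced by the event that some arm returns to $S(r_k)$ after visiting $S(r_{k+\ell})$.*

*Proof.* For each link $\{a,b\}\in\alpha$, join $x_a^\delta$ to $x_b^\delta$ outside $\Omega_\delta$. Use disjoint arcs that separate no starting point of an arm from infinity. On $\mathcal A_\delta$, the arms do not use these arcs.

When the arms reach $S(r_0)$, this closed-up picture defines a state $\omega_0$. Let $W_0$ be the sum of the arguments of its sources, and put
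$$\pi(u)=\mathbb E_\delta\big[e^{tW_0}V_0(\omega_0)u(\omega_0)\big].$$
Lemmas 2.1 and 2.2 and the Cauchy–Schwarz inequality give $\|\pi\|\le C$. Hence $\mathbb E_\delta[X_\delta]\le\pi(f_0)\le Cc_\delta$.

By (3.5) and (3.8), the contribution to $\mathbb E_\delta[X_\delta]$ of configurations with no bottleneck among the steps $k,\dots,k+\ell-1$ is at most
$$\pi\big(T_{0,k}R_k\cdots R_{k+\ell-1}f_{k+\ell}\big)\le C\xi\,c_\delta,$$
where $\xi\to0$ as $\ell\to\infty$, for $\delta$ small enough. A chord meeting $D(r_k)$ adds a crossing to each of the steps $0,\dots,k-1$. A returning arm adds a crossing to each of the steps $k,\dots,k+\ell-1$. In both cases none of these steps is a bottleneck. ∎

### 4.2 Identification of the limit

**Lemma 4.2.** *Fix $k\ge1$. Let $Y$ be a bounded continuous function of the chords and of the arms stopped at radius $r_k$. Then*
$$\mathbb E_\delta[YX_\delta;H_k]/c_\delta\longrightarrow\mathsf M\big[Y;\ \boldsymbol\eta\cap\overline{B(r_k)}=\emptyset\big].$$

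*Proof.* Let $W_k$ be the sum of the arguments of the arms at their first visits to $S(r_k)$. On $H_k$, the spins on and outside $S(r_k)$ determine $Y$, $W_k$ and a state $\omega_k$. Put
$$\pi^Y(u)=\mathbb E_\delta\big[Ye^{tW_k}V_k(\omega_k)u(\omega_k);H_k\big].$$
Then $\|\pi^Y\|\le C_k\|Y\|_\infty$, and $\mathbb E_\delta[YX_\delta;H_k]=\pi^Y(f_k)$.

*First, we construct another admissible sequence.* Take $k<j<m-1$. Stop the arms at $S(r_m)$, and extend them radially by $O(\delta)$ to the circle of radius $r_m$. Let $\Phi$ denote the function of Lemma 2.5, evaluated on the remaining component of $0$ rescaled by $1/r_m$. Thus the value of $\mathcal M$ on this component is $r_m^{-\mathfrak x}e^{tW_m}\Phi$.

Let $\Phi_j$ be the same quantity for the component of $B(r_j/2)$ minus the arms. It is determined by $\omega_j$ and the spins in $D(r_j)$. On $H_k$, Lemma 2.5 gives $|\Phi-\Phi_j|\le\varpi(m-j)$ for a deterministic function $\varpi$ tending to $0$.

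Define $h=(h_l)_{l\le j}$ in the same way as $f^{r_m}$, with the extra factor $\Phi_j$ in the expectation. Then $h_l=T_lh_{l+1}$ and $h_j\le Cf_j^{r_m}$.

By Lemma 2.3, (3.1) and (3.5), the event that two tips on $S(r_m)$ are within distance $\epsilon r_m$ contributes to $g_j(f^{r_m})$ at most
$$C\epsilon^{c}\|T_{j,m-1}\|\le C\epsilon^cg_j(f^{r_m}).$$
Off this event, $\Phi_j\ge c_\epsilon$. Fixing a small $\epsilon$, we get $g_j(h)\asymp g_j(f^{r_m})$. So, for small $\delta$, the sequence $h$ is admissible with a constant independent of $j$ and $m$. By (3.5), $g_k(h)\asymp g_k(f^{r_m})$.

*Next, we replace $f$ by $h$.* Given $\xi>0$, take $j-k$ large. Proposition 3.3 gives $\|f_k/g_k(f)-h_k/g_k(h)\|\le\xi$ for small $\delta$. The normalization $\lambda$ is a linear functional of norm at most $C_k$ at level $k$, and it is comparable to $g_k$ on admissible sequences. Hence
$$\Big|\frac{\pi^Y(f_k)}{\lambda(f)}-\frac{\pi^Y(h_k)}{\lambda(h)}\Big|\le C_{k,Y}\,\xi.\tag{4.1}$$
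Replacing $\Phi_j$ by $\Phi$ changes $\pi^Y(h_k)$ and $\lambda(h)$ by at most
$$C_{k,Y}\,\varpi(m-j)\,g_k(f^{r_m})\le C_{k,Y}\,\varpi(m-j)\,\lambda(h).\tag{4.2}$$

*Finally, we let $\delta\to0$ with $m$ fixed.* After this replacement, $\pi^Y(h_k)$ becomes
$$\mathbb E_\delta\big[Ye^{tW_m}\Phi;\ H_k,\ \text{the arms reach }S(r_m)\big].$$
The integrand is an almost surely continuous functional of the curves, by the choice of the radii and Lemma 2.5. It is bounded in $L^2$ by Lemmas 2.1 and 2.2. So (I4) lets us pass to the limit.

In the limit, condition on the chords and apply Lemma 2.4 in $\Omega_{\boldsymbol\eta}$. The result is
$$r_m^{\mathfrak x}\,\mathsf M\big[Y;\boldsymbol\eta\cap\overline{B(r_k)}=\emptyset\big].$$
In the same way, $\lambda(h)$ with $\Phi$ in place of $\Phi_j$ tends to $r_m^{\mathfrak x}\mathcal M(B(r_0))$. The factors $r_m^{\mathfrak x}$ cancel in the ratio. Letting $m\to\infty$ and then $j\to\infty$ in (4.1) and (4.2) proves the lemma. ∎

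### 4.3 Proofs of Theorems 1.1 and 1.2

**Convergence.** Take $Y=1$ in Lemma 4.2 and let $k\to\infty$. Lemma 4.1 gives $\mathbb E_\delta[X_\delta]/c_\delta\to|\mathsf M|<\infty$. By (I2), with probability bounded below the chords are paired by $\alpha$ and stay close to the boundary arcs spanned by their links. Hence $|\mathsf M|>0$.

Applying this convergence to the unit disc with $p$ equally spaced points shows that $c_\delta$ is asymptotically independent of the choice of $r_0$. It is therefore independent of the polygon.

By Lemma 4.2, the chords and the arms stopped at any radius $r_k$ converge under the tilted law, up to the error bounded in Lemma 4.1. By the last part of that lemma, the arms stay in $D(r_k)$ after reaching $S(r_{k+\ell})$, with probability close to one when $\ell$ is large. So the entire curves converge in the uniform metric. Their limit is $\mathsf M/|\mathsf M|$, and its arms end continuously at $0$.

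**The exponent.** Work in lattice units. Let $u(R,\rho)$ be the expectation of $X$ in $D(R)$, with $p$ equally spaced marked points and hole radius $\rho\ge r_*$. Apply the convergence just proved to the discs of radii $1$ and $2$. It shows that
$$u(2R,\rho)/u(R,\rho)\longrightarrow2^{-\mathfrak x}$$
along every sequence with $R/\rho\to\infty$. When $R/\rho\ge2$ is bounded, $u(R,\rho)\asymp1$ by (I2) and Lemmas 2.1 and 2.2. Multiplying over dyadic scales gives $c_\delta=r_\delta^{\mathfrak x+o(1)}$.

**The case $\kappa=3$.** By conformal covariance, assume $\Omega=\mathbb U$. Let $\beta'$ be a link pattern on $\boldsymbol s$. By the cascade relation for multi-chordal SLE [PW19, Section 3], the marginal of the chords under $\mathcal Z_{\alpha\cup\beta'}\mathsf P_{\alpha\cup\beta'}$ is
$$\mathcal Z_\alpha\,\mathcal Z_{\beta'}(\Omega\setminus\boldsymbol\eta)\,\mathsf P_\alpha(d\boldsymbol\eta).$$
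Sum over $\beta'$, use (I4), and multiply by $\mathcal M(\Omega_{\boldsymbol\eta})$. The factor $\mathcal Z_*(\Omega_{\boldsymbol\eta})$ cancels. So the marginal of the chords under $\mathsf M$ is
$$\frac{\mathcal Z_\alpha}{\mathcal Z_*}\,\mathcal Z^{(\mu)}_{p\text{-rad}}(\Omega_{\boldsymbol\eta};0)\,\mathsf P_\alpha(d\boldsymbol\eta).$$
By [HW26, Lemma 3.6] and its proof, this has mass $\mathcal Z^{(p;\mu)}_{\boldsymbol s;\alpha}/\mathcal Z_*$ and is proportional to the marginal of the chords in the mixture constructed there. In both measures, the arms given the chords are a $p$-radial $\mathrm{SLE}_3^\mu$ in $\Omega_{\boldsymbol\eta}$. This completes the proofs. ∎
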